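# A short proof of the optimal lower bound for the resonance widths of the Helmholtz resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martinez and Nédélec proved an optimal exponential lower bound for the resonance widths of a Dirichlet Helmholtz resonator with a thin straight neck. We give a short proof based on the maximum principle, Rellich's uniqueness theorem and Green's formula. It uses no Carleman estimate and no mode matching at the mouth of the neck. It works in every dimension and for every cross-section, and it replaces the loss $e^{-\delta/\varepsilon}$ in the known bounds by the factor $\varepsilon^{2n}$.

## 1. Introduction

### The theorem

Let $n\ge2$. Let $\mathcal C$ (the cavity) and $\mathcal B$ be bounded domains in $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}$ with $C^\infty$ boundaries, such that $\overline{\mathcal C}\subset\mathcal B$ and the exterior $E=\mathbb R^n\setminus\overline{\mathcal B}$ is connected. Suppose that $0\in\partial\mathcal C$ and $M=(L,0)\in\partial\mathcal B$, where $L>0$. Let $I\supset[0,L]$ be a bounded open interval such that the axis $\overline I\times\{0\}$ meets $\partial\mathcal C$ only at $0$ and $\partial\mathcal B$ only at $M$.

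Let $D\subset\mathbb R^{n-1}$ be any bounded domain containing $0$, and let $\alpha>0$ be the square root of its lowest Dirichlet eigenvalue. The resonator is
$$\Omega_\varepsilon=\mathcal C\cup(I\times\varepsilon D)\cup E .$$

Let $\lambda_0$ be a Dirichlet eigenvalue of $\mathcal C$, with real normalized eigenfunction $u_0$. As in [MN], we assume:

**(H)** $\lambda_0$ is simple, and $u_0$ does not vanish in $\mathcal C$ near $0$.

We choose the sign so that $u_0>0$ there. The Dirichlet Laplacian on $\Omega_\varepsilon$ has a resonance tending to $\lambda_0$ as $\varepsilon\to0$ [HM].

**Theorem.** *Assume (H), and let $\rho(\varepsilon)$ be resonances of the Dirichlet Laplacian on $\Omega_\varepsilon$ with $\rho(\varepsilon)\to\lambda_0$. There is $c>0$ such that, for all small $\varepsilon>0$,*
$$|\operatorname{Im}\rho(\varepsilon)|\ \ge\ c\,\varepsilon^{2n}e^{-2\alpha L/\varepsilon}.$$

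For $n=2$ and $D=(-1,1)$ we have $\alpha=\pi/2$. Hence, for every $\delta>0$,
$$|\operatorname{Im}\rho(\varepsilon)|\ge c\,\varepsilon^4e^{-\pi L/\varepsilon}\ge C_\delta^{-1}e^{-\pi(1+\delta)L/\varepsilon},$$
which is the main theorem of [MN]. The choice $D=(-1,1)^{n-1}$ gives the extension that [MN] proves for $n\le12$.

In [MN] the tube stops at $x_1=L$. The convexity and symmetry assumed there imply that a short continuation of the tube lies in $E$, so the resonator is the same as ours. Our condition on the axis expresses that the neck has length $L$. It is tacit in [MN] and explicit in [DGM1, DGM2].

### Previous results and proofs

Hislop and Martinez [HM] proved the upper bound $|\operatorname{Im}\rho|\le C_\delta e^{-2\alpha(1-\delta)L/\varepsilon}$, so the exponential rate in the theorem is optimal.

The proof of the lower bound by Martinez and Nédélec [MN] starts from the exponential estimates of [HM] on the resonant state. It has four parts:

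1. an estimate outside a large disc, using WKB and large-order asymptotics of Hankel functions;
2. propagation of smallness by interior and boundary Carleman estimates;
3. mode matching at the mouth, closed by a numerical inequality;
4. the lower bound in the neck of Brown, Hislop and Martinez [BHM].

Duyckaerts, Grigis and Martinez obtained $|\operatorname{Im}\rho|\ge C_\delta^{-1}e^{-2\alpha(1+\delta)L/\varepsilon}$ in all dimensions, for smooth $D$ and an axis transversal to both boundaries. They treated the lowest eigenvalue in [DGM1] and the general case (H) in [DGM2]. To my knowledge, this is the best previous result and the simplest previous proof. It keeps parts 1 and 2. It replaces part 3 by two more Carleman estimates, one of them iterated over shrinking scales, and it proves a version of part 4 with a boundary Harnack inequality.

### What is new

The proof below uses none of parts 1–4 and no estimate from [HM]. Its only inputs are the textbook facts in Section 2. It also gives more: the prefactor is polynomial, and no transversality, convexity, symmetry or regularity of $\partial D$ is needed.

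The new idea is to use positivity *outside* the resonator, in place of quantitative unique continuation. If the width were too small, Rellich's theorem would force the exterior part of the resonant state to concentrate at $M$. By the maximum principle, the state takes values in a fixed sector near the neck, up to a negligible error. One application of Green's formula shows that such a solution cannot concentrate at a boundary point.

Some ingredients have precedents. The flux identity (2) is also the starting point of [MN]. Positivity in the neck was exploited in [BHM]. Carrying the sign of $u_0$ into the neck by Hopf's lemma and the Poincaré inequality on a thin set is an idea of [DGM2, §5], where it is applied to a closed resonator. Step 1 follows the classical compactness proof of the limiting absorption principle.

## 2. Standard facts

For the elliptic theory in (A)–(C), see [GT, Chapters 2, 3, 6 and 8].

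**(A) Local regularity.** Let $O$ be $\mathcal C$ or $E$, and let $W'\Subset W$ be bounded open sets. If $v\in H^1(O\cap W)$ solves $-\Delta v=\rho v$ and vanishes on $\partial O\cap W$, then
$$\|v\|_{C^2(\overline O\cap W')}\le C\|v\|_{L^1(O\cap W)},$$
uniformly for bounded $\rho\in\mathbb C$. This is the usual boundary regularity estimate. The $L^1$ norm suffices because $e^{t\sqrt\rho}v(x)$ is harmonic in $(x,t)$, so its modulus, extended by zero, satisfies the mean value inequality.

**(B) Weak maximum principle.** Let $O$ be any bounded open set, and let $\lambda$ be smaller than its lowest Dirichlet eigenvalue. If a real $v\in H^1(O)$ satisfies $(-\Delta-\lambda)v\ge0$ in $O$ and $v\ge0$ on $\partial O$, then $v\ge0$. The boundary inequality means $\min(v,0)\in H^1_0(O)$, and the proof consists in testing against this function. In particular, corners play no role below.

**(C) Hopf's lemma.** Suppose a function is smooth on $\overline{\mathcal C}$, vanishes at $p\in\partial\mathcal C$, and is positive and superharmonic in $\mathcal C$ near $p$. Then its inward normal derivative at $p$ is positive.

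**(D) Outgoing solutions.** Fix a ball $B_R=\{|x|<R\}$ containing $\overline{\mathcal B}$, and let $\rho$ be close to $\lambda_0$. A solution of $-\Delta v=\rho v$ in $E$ is *outgoing* if, for $r\ge R$, its expansion in orthonormal spherical harmonics has the form
$$v(r\omega)=\sum_j a_j\,r^{1-n/2}H^{(1)}_{\nu_j}(\sqrt\rho\,r)\,Y_j(\omega),\qquad \nu_j=\deg Y_j+\tfrac n2-1 .$$
This property passes to locally uniform limits as $\rho\to\lambda_0$, coefficient by coefficient.

A resonance $\rho$ has a *resonant state*: a nonzero outgoing solution of $-\Delta u=\rho u$ in $\Omega_\varepsilon$ with $\theta u\in H^1_0(\Omega_\varepsilon)$ for all $\theta\in C_c^\infty(\mathbb R^n)$. Indeed, in the definition by complex dilation, square integrability excludes the other Hankel function $H^{(2)}$, which grows exponentially on the dilated rays.

We use two properties of outgoing solutions.

*Representation.* Fix a smooth $\chi$ equal to $0$ near $\overline{\mathcal B}$ and to $1$ near $\{|x|\ge R\}$. Let $G_\rho$ be the outgoing fundamental solution of $-\Delta-\rho$. It is locally integrable, uniformly for $\rho$ near $\lambda_0$. Then
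$$\chi v=-G_\rho*\big([\Delta,\chi]v\big).\tag{1}$$
Indeed, the difference of the two sides is an outgoing solution on all of $\mathbb R^n$. It vanishes because Hankel functions are singular at $0$.

*Rellich's theorem.* If $\rho=\lambda_0$, the Wronskian of the Bessel functions gives
$$\operatorname{Im}\int_{\partial B_R}\bar v\,\partial_rv=\frac2\pi\sum_j|a_j|^2 .$$
If this flux is zero, then $v=0$ outside $B_R$, and hence in all of $E$ by analyticity.

## 3. Proof of the theorem

Write
$$\lambda=\operatorname{Re}\rho,\qquad \gamma=|\operatorname{Im}\rho|,\qquad s=\varepsilon^ne^{-\alpha L/\varepsilon}.$$
Suppose the theorem is false. Then $\gamma=o(s^2)$ along a sequence $\varepsilon\to0$. We work along this sequence, with $\varepsilon$ small. The positive constants $c,C$ do not depend on $\varepsilon$.

Let $u$ be a resonant state, extended by zero and normalized so that $\|u\|_{L^2(B_R)}=1$ and $\int_{\mathcal C}uu_0\ge0$. Green's formula gives
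$$\int_{B_R}|\nabla u|^2-\rho=\int_{\partial B_R}\bar u\,\partial_ru .\tag{2}$$
Put
$$m=s+\|u\|_{L^1(E\cap B_R)} .$$
Then $0<m\le C$ and $\gamma=o(m^2)$. We will reach the contradiction $m=o(m)$.

Let $J$ be the part of the axis $\overline I\times\{0\}$ outside $\mathcal C\cup E$. This compact set contains $[0,L]\times\{0\}$, meets $\overline{\mathcal C}$ only at $0$, and meets $\overline E$ only at $M$. Outside any fixed neighbourhood of $J$, the set $\Omega_\varepsilon$ coincides with $\mathcal C\cup E$ for small $\varepsilon$.

### Step 1. The exterior

**Claim.** *$u/m\to0$ in $C^1$ on compact subsets of $\overline E\setminus\{M\}$.*

The functions $v=u/m$ are bounded in $L^1(E\cap B_R)$. By (A), the functions $[\Delta,\chi]v$ are uniformly bounded. By (1), $v$ is therefore bounded in $L^1$ on every bounded subset of $E$. By (A) again, every subsequence has a further subsequence converging in $C^1$ on compact subsets of $\overline E\setminus\{M\}$.

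Any such limit is an outgoing solution in $E$ with parameter $\lambda_0$. Its flux is zero, because (2) gives
$$\Big|\operatorname{Im}\int_{\partial B_R}\bar v\,\partial_rv\Big|=\frac{\gamma}{m^2}\to0 .$$
By Rellich's theorem the limit is zero. This proves the claim.

### Step 2. The cavity

**Claim.** *$u\to u_0$ in $C^1$ on compact subsets of $\overline{\mathcal C}\setminus\{0\}$.*

By (2) and Step 1, $u$ is bounded in $H^1(B_R)$. Every weak subsequential limit has $L^2$ norm $1$, by the compact embedding in $L^2(B_R)$. It vanishes almost everywhere outside $\mathcal C$, by Step 1 and because the volume of the neck tends to zero. It is thus a normalized Dirichlet eigenfunction of $\mathcal C$ with eigenvalue $\lambda_0$. By simplicity and our choice of phase, it equals $u_0$. Fact (A) upgrades the convergence to $C^1$ away from $0$.

### Step 3. Near the neck, $u$ almost takes values in a sector

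By Hopf's lemma, $\nabla u_0(0)$ is a nonzero inward normal vector to $\mathcal C$. In particular,
$$\Delta(u_0+u_0^2)=2|\nabla u_0|^2-\lambda_0u_0(1+2u_0)>0\quad\text{in $\mathcal C$ near }0 .$$
Fix $r_0>0$ so small that $(\pi/2r_0)^2>\lambda_0+1$, that $Z=\{\operatorname{dist}(x,J)<r_0\}$ lies in $B_R$, and that
$$c\operatorname{dist}(x,\partial\mathcal C)\le u_0\le1,\qquad \Delta(u_0+u_0^2)\ge0\qquad\text{in }\mathcal C\cap Z.\tag{3}$$

Let $N=\Omega_\varepsilon\cap Z$. Since $N$ lies in the slab $|x_2|<r_0$, its lowest Dirichlet eigenvalue exceeds $\lambda_0+1$. So (B) applies on $N$, and the form
$$b(f,w)=\int_N\big(\nabla f\cdot\nabla\bar w-\lambda f\bar w\big)$$
satisfies $b(w,w)\ge c\|w\|_{H^1}^2$ on $H^1_0(N)$. We extend elements of $H^1_0(N)$ by zero.

Fix $\psi\in C_c^\infty(Z;[0,1])$ equal to $1$ near $J$. Then
$$u=\psi u+u_{\mathcal C}+u_E,\qquad u_{\mathcal C}=(1-\psi)u\mathbf 1_{\mathcal C},\qquad u_E=(1-\psi)u\mathbf 1_E ,$$
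with $\psi u\in H^1_0(N)$ and $u_{\mathcal C},u_E\in H^1(Z)$. By the Lax–Milgram lemma there is a unique
$$h\in u_{\mathcal C}+H^1_0(N)\quad\text{with}\quad -\Delta h=\lambda h\ \text{ in }N .$$
Thus $h$ solves an equation with real coefficients and keeps only the boundary values of $u$ in the cavity.

**Claim.**
$$\|u-h\|_{H^1(Z)}=o(m)\qquad\text{and}\qquad|\operatorname{Im}h|\le\operatorname{Re}h .\tag{4}$$

The function $w=u-h-u_E$ belongs to $H^1_0(N)$, and
$$b(w,w)=(\rho-\lambda)\int_Nu\bar w-b(u_E,w).$$
Hence $\|u-h\|_{H^1(Z)}\le C\big(\gamma+\|u_E\|_{H^1(Z)}\big)$. This is $o(m)$, by $\gamma=o(m)$ and Step 1.

Next, $u-u_0$ vanishes on $\partial\mathcal C$ away from $0$. Step 2 therefore gives $|u-u_0|\le o(1)\operatorname{dist}(x,\partial\mathcal C)$ on $\mathcal C\cap Z\cap\{\psi\ne1\}$. By (3),
$$|u-u_0|\le\tfrac12u_0\qquad\text{on }\mathcal C\cap Z\cap\{\psi\neq1\}.\tag{5}$$
It follows that $\operatorname{Re}u_{\mathcal C}\pm\operatorname{Im}u_{\mathcal C}\ge0$. So the two real solutions $\operatorname{Re}h\pm\operatorname{Im}h$ are nonnegative on $\partial N$, and hence in $N$ by (B). This proves (4).

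### Step 4. A lower bound at the mouth

Let $U=\operatorname{Re}h$. By (4), $U\ge0$, and so $-\Delta U=\lambda U\ge0$ in $N$.

**Claim.**
$$U(x)\ge c\,\varepsilon\, e^{-\alpha L/\varepsilon}\qquad\text{for }|x-M|<c\varepsilon.\tag{6}$$

First compare $U$ with the subharmonic function $S=\frac14(u_0+u_0^2)$ on $\mathcal C\cap Z$. On $Z\cap\partial\mathcal C$ we have $U\ge0=S$. On $\mathcal C\cap\partial Z$ we have $U=\operatorname{Re}u\ge\frac12u_0\ge S$, by (5) and (3). Hence (B) gives
$$U\ge S\ge\tfrac14u_0\qquad\text{in }\mathcal C\cap Z .$$

The points $(t,0)$ with small $t>0$ lie outside $\mathcal C$, so $\partial_1u_0(0)\le0$. Since $\nabla u_0(0)\ne0$ and $0\in D$, the open set
$$D_+=\{y\in D:\ \nabla u_0(0)\cdot(-1,y)>0\}$$
is nonempty. For $y$ in a fixed compact subset of $D_+$, Taylor's formula shows that $(-\varepsilon,\varepsilon y)\in\mathcal C$ and $u_0(-\varepsilon,\varepsilon y)\ge c\varepsilon$. So there is a fixed $g\in C_c^\infty(D)$, with $g\ge0$ and $g\not\equiv0$, such that
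$$U(-\varepsilon,\varepsilon y)\ge\varepsilon g(y)\qquad(y\in D).$$

Let $\varphi_k$ be a real orthonormal basis of Dirichlet eigenfunctions of $D$, with eigenvalues $\alpha_k^2$. As $D$ is connected, $\alpha=\alpha_1<\alpha_2\le\cdots$, and we may take $\varphi_1>0$. Put $g_k=\int_Dg\varphi_k$, so that $g_1>0$.

Let $\ell=1+L/\varepsilon$. On the cylinder $(-\ell,1)\times D$, consider the harmonic function equal to $g$ on the left end and to $0$ on the rest of the boundary. Comparison with it, using (B), gives
$$\varepsilon^{-1}U(L+\varepsilon t,\varepsilon y)\ \ge\ \sum_{k\ge1}g_k\,\varphi_k(y)\,\frac{\sinh(\alpha_k(1-t))}{\sinh(\alpha_k(1+\ell))} .$$
On a small fixed ball around $(t,y)=(0,0)$, the first term is at least $ce^{-\alpha L/\varepsilon}$.

For $|t|<1$, the $k$-th quotient is at most $e^{-\alpha_kL/\varepsilon}$. The sum over $k\ge2$ is therefore $O(e^{-\alpha_2L/\varepsilon})$ in $L^2((-1,1)\times D)$. Being harmonic, it obeys the same bound pointwise on the small ball. Since $\alpha_2>\alpha$, this proves (6).

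### Step 5. Concentration at the mouth is impossible

Let $d$ be the signed distance to $\partial E$, positive in $E$. It is smooth near $M$, and $\Delta(d^2)(M)=2$. So we can choose $A\in\mathbb R$ with $\Delta(d+Ad^2)(M)=1$. Fix $\eta\in C_c^\infty(Z;[0,1])$, equal to $1$ near $M$ and supported where $d$ is smooth. Set
$$\zeta=\eta\,(d+Ad^2),\qquad q=\Delta\zeta+\rho\zeta .$$
On $\partial E$, the function $\zeta$ vanishes and its normal derivative into $E$ equals $\eta$. Green's formula on $E$ gives
$$\int_Equ+\int_{\partial E}\eta u=0 .\tag{7}$$

We have $q(M)=1$, and $q$ is bounded in $C^1$ uniformly in $\varepsilon$. Hence $|q-1|\le\frac12$ on a fixed ball $V\subset Z$ centred at $M$.

By Step 1, the region $E\setminus V$ contributes $o(m)$ to the first integral in (7). In the remaining terms we may replace $u$ by $h$ with an error $o(m)$, by (4) and the trace theorem on the fixed smooth domain $E$. Thus
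$$\int_{E\cap V}\operatorname{Re}(qh)+\int_{\partial E}\eta\,U=o(m).\tag{8}$$

Both integrands are nonnegative. For the first, the sector condition in (4) gives
$$\operatorname{Re}(qh)\ge\operatorname{Re}h-\tfrac12|h|\ge\Big(\tfrac1{\sqrt2}-\tfrac12\Big)|h|\ge\tfrac15|h|\qquad\text{on }E\cap V .$$
For the second, (6) holds on a piece of $\partial E$ of area at least $c\varepsilon^{n-1}$, so
$$\int_{\partial E}\eta\,U\ge c\,\varepsilon^ne^{-\alpha L/\varepsilon}=cs .$$
Therefore (8) implies
$$s+\|h\|_{L^1(E\cap V)}=o(m).$$

On the other hand, Step 1 and (4) give
$$m=s+\|u\|_{L^1(E\cap B_R)}=s+\|h\|_{L^1(E\cap V)}+o(m).$$
Hence $m=o(m)$, which is impossible since $m>0$. The theorem is proved. $\qquad\blacksquare$
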